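\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\weak}{\underset{\eps\to0}{\Longrightarrow}}

\begin{document}

\title{A short proof of the convergence of perturbed\\
oriented percolation to sticky Brownian webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schertzer and Sun \cite{SS19} showed that the rightmost infinite open paths of
supercritical oriented percolation in dimension $1+1$, taken at two coupled
parameters $p\pm\eps$, converge to a left-right pair of sticky Brownian webs. We
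give a short proof of this theorem. It uses neither exploration clusters nor the
known convergence to the Brownian web at a fixed parameter. Its main tool is the
elementary fact that a rightmost path carries no information about the edges on
its left. This fact gives the independence of the limiting paths while they are
apart, and it also rules out additional paths in the limit.
\end{abstract}

\noindent
{\it AMS 2020 subject classification:} 60K35, 82B43.\\
{\it Keywords.} Brownian web, oriented percolation, sticky Brownian motion.

\section{Main result}\label{sec:main}

\noindent
{\bf Oriented percolation and the Brownian web.}
Join each vertex $(x,t)$ of $\Z^2_{\rm even}=\{(x,t)\in\Z^2: x+t\text{ even}\}$ to
$(x\pm1,t+1)$ by directed edges. We call $t$ the level of the vertex and write $o$
for the origin. Give the edges independent uniform labels in $[0,1]$, and call an
edge $q$-open if its label is less than $q$. A vertex {\em percolates} if an
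infinite open path starts from it. This has probability $\theta(q)>0$ when $q$
exceeds the critical value $p_c$.

For $q>p_c$ and a vertex $z=(x,t)$, consider the $q$-open paths starting in the
half-line $(-\infty,x]\times\{t\}$. Let $\gamma^q_z$ be the rightmost infinite
one, and let $\rho^q_z(n)$ be the rightmost position that any of them reaches on
level $n\ge t$. Both are interpolated linearly. The set
$\Gamma^q=\{\gamma^q_z: z\in\Z^2_{\rm even}\}$ consists of the rightmost infinite
open paths from all percolating vertices.

Kuczek \cite{K89} proved a central limit theorem for the right edge, with a speed
$\alpha(q)$ and a variance $\sigma^2(q)$ that we recall in \eqref{eq:alpha}. Fix
$p\in(p_c,1)$ and let
\[
S_\eps(x,t)=\Big(\frac{\eps}{\sigma(p)}\big(x-\alpha(p)t\big),\ \eps^2t\Big)
\]
act on paths through their graphs. Sarkar and Sun \cite{SS13} proved that
$S_\eps\Gamma^p$ converges to the Brownian web, as conjectured by Wu and Zhang
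\cite{WZ08}. Convergence takes place in the space $\cH$ of compact sets of paths
with the Hausdorff metric, where paths converge if they do so locally uniformly
and their starting times converge; see \cite[Section 1.2]{SS13}. As usual we
identify $\Gamma^q$ with its closure, which changes nothing in bounded regions of
space-time.

\medskip\noindent
{\bf Left-right sticky Brownian webs.}
We recall the limiting object from Sun and Swart \cite[Sections 2.1--2.2]{SS08}.
Let $b>0$. For initial values $l(0)\le r(0)$, the equation
\begin{equation}\label{eq:sde}
\begin{aligned}
dl&=1_{\{l\ne r\}}\,dB^l+1_{\{l=r\}}\,dB^s-b\,dt,\\
dr&=1_{\{l\ne r\}}\,dB^r+1_{\{l=r\}}\,dB^s+b\,dt,
\end{aligned}
\qquad l\le r,
\end{equation}
driven by three independent Brownian motions, has a unique weak solution.

A finite system of {\em left-right coalescing Brownian motions} has paths of type
$l$, with drift $-b$, and of type $r$, with drift $b$, born at given space-time
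points. It is built in stages. At the start of a stage, merge paths that have the
same type and position. List the paths from left to right, with $l$ before $r$ in
case of a tie. An $l$ immediately followed by an $r$ forms a block with it, and
every other path is a block by itself. The blocks move independently, pairs
according to \eqref{eq:sde} and single paths as Brownian motions with their
drifts, until two blocks meet or a new path is born. Each stage ends with a birth,
a coalescence, or an $r$ reaching an $l$ from the left, so there are finitely many
stages.

The {\em left-right pair of sticky Brownian webs} with drift $b$ is the pair
$(\W_l,\W_r)$ in $\cH\times\cH$ whose law is determined as follows
\cite[Theorem 1.5]{SS08}. Each deterministic $z\in\R^2$ is a.s.\ the starting
point of a single path $l_z\in\W_l$ and a single path $r_z\in\W_r$. Any finitely
many of these are left-right coalescing Brownian motions. For any deterministic
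countable dense $D\subset\R^2$, the webs are a.s.\ the closures of
$\{l_z:z\in D\}$ and $\{r_z:z\in D\}$. The equivalent description used in
\cite{SS19} is checked in the Appendix.

We prove the following theorem of Schertzer and Sun \cite[Theorem 1.4]{SS19}.

\begin{teo}\label{thm:main}
The function $\alpha$ is differentiable on $(p_c,1]$, and $\sigma>0$ on $(p_c,1)$.
For every $p\in(p_c,1)$,
\[
\big(S_\eps\Gamma^{p-\eps},\,S_\eps\Gamma^{p+\eps}\big)\ \weak\ (\W_l,\W_r)
\qquad\text{in }\cH\times\cH,
\]
where $(\W_l,\W_r)$ is the left-right pair of sticky Brownian webs with drift
$b=\alpha'(p)/\sigma(p)>0$.
\end{teo}

The statement in \cite{SS19} includes the endpoint $1$ in the claim $\sigma>0$. It
has to be left out, since at that parameter the rightmost paths are straight lines
and $\sigma(1)=0$.

\medskip\noindent
{\bf Technical remarks.}
The proof in \cite{SS19} is built on the exploration clusters of \cite{SS13}. It
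treats a pair of paths by a decomposition at the successive times when they
approach and separate. Further approximations handle unequal starting times and
the Markov property in the joint filtration. An argument of Howitt and Warren
\cite{HW09} is adapted to pass from pairs to finite families, and each marginal
web is obtained by repeating \cite{SS13} with a parameter depending on $\eps$. The
present proof is organized around three observations instead.
\begin{enumerate}
\item A path restarted from its right edge at a fixed time lies to the right of
the original path and has the same limit law. So the two have the same limit. This
yields Brownian motions in a common filtration, for any number of paths and any
starting times.
\item On the set where they are strictly ordered, a right edge and a rightmost
path have exactly a product law (Lemma \ref{lem:left}). This identity passes
directly to the limit, without stopping times.
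\item Two applications of the same lemma bound the probability of three distinct
paths by that of an event for three independent paths (Lemma \ref{lem:count}).
This replaces the FKG argument of \cite{SS13}.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{lem:left} is a form of the classical
extremal crossing argument, which goes back to Harris \cite{H60} and also
underlies the exploration clusters. Restarting from the right edge is used in
\cite{SS12,SS19}. Proposition \ref{prop:char} extends
\cite[Proposition 3.2]{SS19} from two paths to finitely many, by the same time
change; compare \cite{SS08,HW09}. The smoothness of $\alpha$ was first proved by
Zhang \cite{Z04}, and we obtain it by differentiating the same series as
\cite{SS19}. Other density bounds were obtained from Reimer's inequality in
\cite{SS12} and from collision times of three paths in \cite{CSST}.

\section{Preliminaries}\label{sec:prelim}

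\noindent
{\bf Planarity.}
Two lattice paths cannot change order without sharing a vertex, where one may
switch from one to the other. In particular, the pointwise maximum of two open
paths is open. Moreover, for $q\le q'$ and any level $n$ on which both paths are
defined,
\begin{equation}\label{eq:order}
\gamma^q_z(n)\le\gamma^{q'}_w(n)\quad\Longrightarrow\quad
\gamma^q_z\le\gamma^{q'}_w\ \text{ on }[n,\infty).
\end{equation}
So the paths of $\Gamma^q$ do not cross, and one that visits a vertex $v$
continues as $\gamma^q_v$.

For a lattice path $\pi$ on $[0,n]$, let $L(\pi)$ be the set of edges that start
from a vertex $(x,m)$ with $0\le m<n$ and $x<\pi(m)$.

\begin{lem}\label{lem:left}
Let $z,w$ be vertices on level $0$ and let $q,q'>p_c$.
\begin{enumerate}
\item[\rm(i)] The event $\{\gamma^{q'}_w=\pi\text{ on }[0,n]\}$ does not depend on
the labels in $L(\pi)$.
\item[\rm(ii)] If $f<\pi$ on $[0,n]$, the event $\{\rho^q_z=f\text{ on }[0,n]\}$
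depends only on the labels in $L(\pi)$.
\end{enumerate}
In particular, these two events are independent.
\end{lem}

\begin{proof}
The event in (i) says that $\pi$ extends to an infinite open path from the
half-line of $w$, and that every such infinite path which is $\ge\pi$ on $[0,n]$
equals $\pi$ there. (It suffices to consider paths $\ge\pi$, because we may take
the maximum with the extension of $\pi$.) No edge of $L(\pi)$ is involved.

For (ii), a path starting strictly to the left of $\pi$ uses only edges of
$L(\pi)$ up to its first visit to $\pi$. Hence these edges decide whether an open
path from the half-line of $z$ visits $\pi$. If none does, they also determine
$\rho^q_z$ on $[0,n]$.
\end{proof}

\noindent
{\bf Break points.}
We recall Kuczek's renewal structure \cite{K89}. Drop the superscript $q$ and put
$v_n=(\rho_o(n),n)$. Let $T_1<T_2<\cdots$ be the times $n\ge1$ at which $v_n$
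percolates. At these times $\gamma_o=\rho_o$.

By planarity, if $v_m$ is connected to level $n>m$, then on $[m,n]$ the path
$\rho_o$ is the right edge of the cluster of $v_m$. Thus $T_1=n$ if and only if
$v_n$ percolates and none of $v_1,\dots,v_{n-1}$ is connected to level $n$. The
second condition is decided below level $n$. So, given $v_{T_1}$, the
configuration above this vertex is conditioned only on its percolating. Iterating,
the increments $v_{T_{i+1}}-v_{T_i}$, $i\ge1$, are i.i.d.\ copies of a vector
$(X,\tau)$ with $|X|\le\tau$ and
\begin{equation}\label{eq:law}
\P_q(X=x,\tau=n)=\P_q\big(v_{T_1}=(x,n)\,\big|\,o\text{ percolates}\big)
=\P_q(A_{x,n}).
\end{equation}
Here $A_{x,n}$ is the event that $o$ is connected to level $n$, that
$\rho_o(n)=x$, and that none of $v_1,\dots,v_{n-1}$ is connected to level $n$. It
depends only on the $n(n+1)$ edges that a path of $n$ steps from $o$ can use.
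Kuczek's constants are
\begin{equation}\label{eq:alpha}
\alpha(q)=\frac{\E_q[X]}{\E_q[\tau]},\qquad
\sigma^2(q)=\frac{\E_q[(X-\alpha(q)\tau)^2]}{\E_q[\tau]}.
\end{equation}
By the law of large numbers, $\alpha(q)$ is the asymptotic speed of $\rho_o$. We
use two results of Durrett \cite[Sections 3 and 11]{D84}: for $q'\ge q>p_c$,
\begin{equation}\label{eq:durrett}
\alpha(q')-\alpha(q)\ge2(q'-q),\qquad
\P_q(\rho_o(m)<0)\le C(q)e^{-c(q)m}\quad\text{with }c(q)>0.
\end{equation}

\begin{lem}\label{lem:tail}
For each $p_0\in(p_c,1)$ there are $C,c>0$ such that
$\P_q(T_1>n)+\P_q(\tau>n)\le Ce^{-c\sqrt n}$ for all $n$ and all $q\in[p_0,1]$.
\end{lem}

\begin{proof}
Suppose that the cluster of $o$ reaches level $m-1$, along a path $\pi$, but not
level $m$. Then no open path from level $0$ to level $m$ meets $\pi$. If
$\pi(m-1)\le0$ this forces $\rho_o(m)<0$, and otherwise it forces the mirror image
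of that event. Both events are decreasing, so \eqref{eq:durrett} at $p_0$ gives
\[
\P_q(o\text{ is connected to level }k\text{ but does not percolate})
\le2\sum_{m>k}\P_{p_0}(\rho_o(m)<0)\le Ce^{-ck}.
\]
Take $k=\lfloor\sqrt n\rfloor$. If $T_1>n$, none of $v_k,v_{2k},\dots,v_{k^2}$
percolates. Either one of them is nevertheless connected to the level $k$ steps
above it, or none is. Since $v_{jk}$ is determined below level $jk$, these two
cases have probability at most $kCe^{-ck}$ and $(1-\theta(p_0))^k$. Finally,
$\P_q(\tau>n)\le\P_q(T_1>n)/\theta(p_0)$ by \eqref{eq:law}.
\end{proof}

\begin{prop}\label{prop:smooth}
The moments $\E_q[X^i\tau^j]$, and hence $\alpha$ and $\sigma^2$, are smooth
functions of $q\in(p_c,1]$. Moreover $\alpha'\ge2$, and $\sigma(q)>0$ for $q<1$.
\end{prop}

\begin{proof}
The function $q\mapsto\P_q(A_{x,n})$ is a polynomial of degree at most $n(n+1)$.
By Lemma \ref{lem:tail} it is bounded by $Ce^{-c\sqrt{n-1}}$ on $[p_0,1]$.
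Markov's inequality for polynomials states that
$\sup|P'|\le2d^2(1-p_0)^{-1}\sup|P|$ on this interval when $P$ has degree at most
$d$. Hence the series
$\E_q[X^i\tau^j]=\sum_n\sum_{|x|\le n}x^in^j\,\P_q(A_{x,n})$ and all its termwise
derivatives converge uniformly on $[p_0,1]$. The bound on $\alpha'$ follows from
\eqref{eq:durrett}. For $q<1$, both $(1,1)$ and $(-1,1)$ are possible values of
$(X,\tau)$, so $\sigma(q)>0$.
\end{proof}

\section{Invariance principle for finitely many left-right paths}\label{sec:finite}

From now on $b=\alpha'(p)/\sigma(p)$. For $z=(x,t)\in\R^2$, choose a vertex
$z^\eps$ on level $\lfloor t\eps^{-2}\rfloor$ such that $S_\eps z^\eps\to z$. Fix
finitely many points $z_i=(x_i,t_i)$. For each $i$, let $(q_i,b_i)$ be either
$(p-\eps,-b)$ or $(p+\eps,b)$, and write $\gamma_i=\gamma^{q_i}_{z_i^\eps}$ and
$\rho_i=\rho^{q_i}_{z_i^\eps}$.

\begin{teo}\label{thm:finite}
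As $\eps\to0$, the family $(S_\eps\gamma_i)_i$ converges in law to left-right
coalescing Brownian motions with starting points $z_i$ and drifts $b_i$.
\end{teo}

\subsection{Outline of the proof}

The limit is recognized by three properties. Statements about two paths refer to
times at which both have been born.

\begin{prop}\label{prop:char}
Let $\xi_i$ be continuous random paths starting from the points $z_i$. Suppose
that
\begin{enumerate}
\item[\rm(a)] in a common filtration, each $\xi_i$ is a Brownian motion with drift
$b_i$;
\item[\rm(b)] $\langle\xi_i,\xi_j\rangle$ is constant on every interval throughout
which $\xi_i\ne\xi_j$;
\item[\rm(c)] if $b_i\le b_j$ and $\xi_i(s)<\xi_j(s)$, then $\xi_i\le\xi_j$ on
$[s,\infty)$.
\end{enumerate}
Then the $\xi_i$ are left-right coalescing Brownian motions.
\end{prop}

\begin{prop}\label{prop:one}
We have $S_\eps(\gamma_o^{p\pm\eps},\rho_o^{p\pm\eps})\Rightarrow(B^\pm,B^\pm)$,
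where $B^\pm$ is a Brownian motion with drift $\pm b$.
\end{prop}

\begin{prop}\label{prop:limit}
Every subsequential limit $(\xi_i)_i$ of $(S_\eps\gamma_i)_i$ satisfies
{\rm(a)--(c)} in the filtration that it generates.
\end{prop}

Proposition \ref{prop:one} gives tightness and the other two identify the limit.
Together they prove Theorem \ref{thm:finite}.

\subsection{Proof of Proposition \ref{prop:char}}

First, (c) also holds when $\xi_i(s)=\xi_j(s)$. Indeed, until $\xi_i-\xi_j$ first
enters $(-\infty,0)$ it is a nonnegative supermartingale, so it stays at $0$ once
it gets there. Afterwards it is nonpositive by (c). Thus paths of the same type
coalesce, and an $l$ that is weakly to the left of an $r$ remains so.

We can therefore divide the evolution of $(\xi_i)$ into finitely many stages, with
blocks as in Section \ref{sec:main}. It suffices to show that each stage has the
prescribed law given the past. Condition on the past, shift time so that the stage
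begins at $0$, and stop all processes at its end.

For a block $(l,r)$ put $Y=(r+l)/2$ and $Z=(r-l)/2\ge0$. The martingales $Y(t)$
and $Z(t)-bt$ are orthogonal, and their brackets add up to $t$. By (b),
$d\langle Z\rangle=dt/2$ on $\{Z>0\}$. By the occupation times formula,
$d\langle Z\rangle$ does not charge $\{Z=0\}$. So
\[
\langle Z\rangle_t=\kappa(t):=\frac12\int_0^t1_{\{Z(u)>0\}}\,du,\qquad
\langle Y\rangle_t=t-\kappa(t).
\]
By (b), martingales belonging to different blocks are also orthogonal. Knight's
theorem \cite[Theorems V.1.9--1.10]{RY99} says that finitely many orthogonal
continuous martingales are, on an enlarged space, independent Brownian motions run
at their brackets. We obtain independent Brownian motions, one for each single
path and two for each pair, and for a pair
\begin{equation}\label{eq:YZ}
Y(t)=Y(0)+B'\big(t-\kappa(t)\big),\qquad
Z(t)=\big[Z(0)+B(\kappa(t))+2b\kappa(t)\big]+b\big(t-2\kappa(t)\big).
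\end{equation}
The last term is nondecreasing and grows only when $Z=0$. Skorohod's lemma
\cite[Lemma VI.2.1]{RY99} identifies it as the running maximum of the negative
part of the expression in square brackets:
\[
b\big(t-2\kappa(t)\big)=K(\kappa(t)),\qquad
K(a):=\max_{0\le u\le a}\big(Z(0)+B(u)+2bu\big)^-.
\]
Hence $\kappa$ is the inverse of the continuous, strictly increasing function
$a\mapsto2a+K(a)/b$. By \eqref{eq:YZ}, the pair $(l,r)$ is a fixed functional of
its initial value and $(B,B')$.

The same computation applies, without stopping, to the solution of
\eqref{eq:sde}. So this functional has the law of that solution. Up to the end of
the stage, the blocks therefore coincide with independent processes having the
prescribed laws. \qed

\subsection{Proof of Proposition \ref{prop:one}}

Let $q=p\pm\eps$ and $\mu=\E_p[\tau]$. By \eqref{eq:alpha} and Proposition
\ref{prop:smooth},
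\[
\E_q[X-\alpha(p)\tau]=\pm\eps\mu\alpha'(p)+o(\eps),\qquad
{\rm Var}_q(X-\alpha(p)\tau)\to\mu\sigma^2(p),\qquad \E_q[\tau]\to\mu,
\]
and all moments of $(X,\tau)$ stay bounded. Donsker's theorem and the law of large
numbers for triangular arrays give, locally uniformly in $u\ge0$,
\[
S_\eps\big(v_{T_{1+\lfloor u\eps^{-2}\rfloor}}-v_{T_1}\big)
\ \weak\ \big(B^\pm(\mu u),\ \mu u\big).
\]
It remains to control the paths away from the break points. We have
$\gamma_o\le\rho_o$, the path $\gamma_o$ moves by $\pm1$, and $\rho_o$ increases
by at most $1$ per step. So on $[T_i,T_{i+1}]$ both paths are within $T_{i+1}-T_i$
of $\rho_o(T_i)$. By Lemma \ref{lem:tail}, the largest of the first $O(\eps^{-2})$
such gaps is $o(\eps^{-1})$ in probability. On $[0,T_1]$ both paths lie between
$\gamma_o^{p_0}(0)-T_1$ and $T_1$, for any fixed $p_0\in(p_c,p)$ and small $\eps$.
These bounds are tight, again by Lemma \ref{lem:tail}. \qed

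\subsection{Proof of Proposition \ref{prop:limit}}

We work along the given subsequence. By Proposition \ref{prop:one}, each $\xi_i$
is a Brownian motion with drift $b_i$, and it is also the limit of
$S_\eps\rho_i$.

Fix a time $s$ and put $n=\lfloor s\eps^{-2}\rfloor$. For each $i$ with
$t_i\le s$, restart from $w_i=(\rho_i(n),n)$:
\[
\tilde\gamma_i=\gamma^{q_i}_{w_i},\qquad\tilde\rho_i=\rho^{q_i}_{w_i}.
\]
The vertex $w_i$ is determined by the labels below level $n$. Given these labels,
$(\tilde\gamma_i,\tilde\rho_i)$ is distributed as a translate of
$(\gamma^{q_i}_o,\rho^{q_i}_o)$. By Proposition \ref{prop:one},
$S_\eps\tilde\gamma_i$ thus converges to a path with the same law as
$\xi_i|_{[s,\infty)}$. Also $\gamma_i\le\tilde\gamma_i$ on $[n,\infty)$, because
$\gamma_i(n)\le\rho_i(n)$. Two ordered random paths with the same law are equal.
Hence, jointly in $i$ and together with $S_\eps\rho_i\Rightarrow\xi_i$,
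\begin{equation}\label{eq:restart}
S_\eps(\tilde\gamma_i,\tilde\rho_i)\ \weak\
\big(\xi_i|_{[s,\infty)},\ \xi_i|_{[s,\infty)}\big).
\end{equation}

\smallskip\noindent
{\em Property} (a). The increments of $\tilde\gamma_i$ are independent of the
labels below level $n$, which determine all the $\rho_j$ up to that level. By
\eqref{eq:restart}, the increments of $\xi_i$ after time $s$ are independent of
all the $\xi_j$ up to time $s$.

\smallskip\noindent
{\em Property} (b). Let $t_i\vee t_j\le s<t$ and $N=\lceil t\eps^{-2}\rceil$.
Condition on the labels below level $n$. By Lemma \ref{lem:left}, the law of
$(\tilde\rho_i,\tilde\gamma_j)$ on $[n,N]$ agrees with the product of its
marginals on the set where the first path stays strictly to the left of the
second. Now average over the conditioning, rescale, and map the time interval
linearly onto $[s,t]$. Weak limits of measures that agree on an open set also
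agree on that set. So, on the open set
\[
\{(f,g)\in C[s,t]^2:\ f<g\text{ on }[s,t]\},
\]
the law of $(\xi_i,\xi_j)$ agrees with that of two independently driven Brownian
motions with drifts $b_i,b_j$, started from $(\xi_i(s),\xi_j(s))$. The
cross-variation is the limit in probability of sums of products of increments, and
it vanishes for the latter pair. Therefore
$\langle\xi_i,\xi_j\rangle_t=\langle\xi_i,\xi_j\rangle_s$ a.s.\ on
$\{\xi_i<\xi_j\text{ on }[s,t]\}$. Taking all rational $s<t$ and all $i,j$ gives
(b).

\smallskip\noindent
{\em Property} (c). If $b_i\le b_j$ and $s<t$, the open condition
$\{\xi_i(s)<\xi_j(s),\ \xi_i(t)>\xi_j(t)\}$ is impossible for the discrete paths,
by \eqref{eq:order}. So it has probability zero in the limit, and (c) follows by
continuity. \qed

\section{Convergence to the left-right sticky Brownian webs}\label{sec:webs}

We use the criterion of Fontes, Isopi, Newman and Ravishankar
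\cite[Theorem 2.2]{FINR04}. For a set of paths, let $\eta(t_0,t;a,a+h)$ be the
number of positions occupied at time $t_0+t$ by the paths that touch
$[a,a+h]\times\{t_0\}$. Random compact sets $\mathcal X_\eps$ of non-crossing
paths converge to the Brownian web if the following two conditions hold.
\begin{enumerate}
\item[(I)] For each $z\in\Q^2$ one can choose a path in $\mathcal X_\eps$ so that
any finitely many of the chosen paths converge to coalescing Brownian motions
started from the corresponding points.
\item[(B)] For each $t>0$ and $k=1,2$,
\[
\limsup_{\eps\to0}\ \sup_{a,t_0}\ \P\big(\eta(t_0,t;a,a+h)>k\big)=o(h^{k-1})
\qquad\text{as }h\downarrow0.
\]
\end{enumerate}
By a shear, the criterion also applies with a common drift. The next lemma reduces
(B) to a statement about independent paths.

\begin{lem}\label{lem:count}
Fix $q>p_c$, a level $n\ge1$ and an even $m>0$. Let $\eta$ be the number of
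distinct values of $\gamma_{(x,0)}(n)$ for $x=0,2,\dots,m$. Let
$\rho^{(1)},\rho^{(2)}$ be independent copies of $\rho_o$, independent of the
labels. Then, for $k=1,2$,
\[
\P(\eta>k)\le\P\big(\rho^{(i)}<\gamma_{(m,0)}\text{ on }[0,n]
\text{ for all }i\le k\big).
\]
\end{lem}

\begin{proof}
Restrict all paths to $[0,n]$ and write $\gamma_x$ for $\gamma_{(x,0)}$. Put
$\phi(\pi)=\P(\rho_o<\pi)$, an increasing function of $\pi$. The right-hand side
above is $\E[\phi(\gamma_m)^k]$.

If $\gamma_0(n)<\gamma_x(n)$, then $\rho_o<\gamma_x$. Otherwise an open path from
the half-line of $o$ would meet $\gamma_x$ by time $n$, and could follow it
forever. So by Lemma \ref{lem:left},
\[
\P(\eta>1)\le\P(\rho_o<\gamma_m)=\E[\phi(\gamma_m)].
\]
On $\{\eta>1\}$, let $J$ be the largest $x$ with $\gamma_x(n)<\gamma_m(n)$. If
$\eta>2$, then $\gamma_0(n)<\gamma_J(n)$, and hence $\rho_o<\gamma_J$. The event
$\{J=x,\ \gamma_x=\pi\}$ is a countable union of events that specify $\gamma_x$,
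$\gamma_{x+2}$ and $\gamma_m$ as given paths $\ge\pi$. By Lemma
\ref{lem:left}(i), it does not depend on the labels in $L(\pi)$, so it is
independent of $\{\rho_o<\pi\}$. Using this, then $\gamma_J\le\gamma_m$, and then
Lemma \ref{lem:left} once more, we get
\[
\P(\eta>2)\le\E[\phi(\gamma_J);\ \eta>1]
\le\E[\phi(\gamma_m);\ \rho_o<\gamma_m]=\E[\phi(\gamma_m)^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claims on $\alpha$ and $\sigma$ are in Proposition \ref{prop:smooth}. Consider
$\mathcal X_\eps=S_\eps\Gamma^{p\pm\eps}$ for either sign. Its paths do not cross,
and (I) holds with drift $\pm b$ by Theorem \ref{thm:finite}.

We check (B). On the first lattice level at or after time $t_0\eps^{-2}$, the
paths counted by $\eta(t_0,t;a,a+h)$ lie in a deterministic interval of even
length $m=\sigma(p)h/\eps+O(1)$. From there they follow the rightmost paths of the
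vertices they occupy. By translation invariance, for small $\eps$ and all $a,t_0$,
the count is stochastically dominated by the variable $\eta$ of Lemma
\ref{lem:count} with $n=\lceil t\eps^{-2}/2\rceil$.

Let $\zeta_k$ be the first time that one of $k$ independent Brownian motions
started at $0$ overtakes a further independent one started at $1$. Lemma
\ref{lem:count}, Proposition \ref{prop:one} and Brownian scaling give
\[
\limsup_{\eps\to0}\ \sup_{a,t_0}\ \P\big(\eta(t_0,t;a,a+h)>k\big)
\le\P\Big(\zeta_k\ge\frac{t}{2h^2}\Big),
\]
since the common drift cancels. For $k=1$ the right-hand side tends to $0$ with
$h$. For $k=2$, the two gaps are Brownian motions with correlation $1/2$, so
$\zeta_2$ is the exit time of a planar Brownian motion from a cone of opening
$2\pi/3$. By Spitzer's theorem \cite{S58}, the exit time from a cone of opening
$\beta$ has finite moments of every order less than $\pi/(2\beta)$, which here
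equals $3/4$. Thus $\E[\zeta_2^{2/3}]<\infty$, and the right-hand side is
$O(h^{4/3})=o(h)$. This proves (B), so $S_\eps\Gamma^{p\pm\eps}$ converges to a
Brownian web with drift $\pm b$.

It follows that the two sets of paths, together with the paths
$S_\eps\gamma^{p\pm\eps}_{z^\eps}$ for $z\in\Q^2$, are jointly tight. Let
$\big(\W_l,\W_r,(l_z,r_z)_{z\in\Q^2}\big)$ be a subsequential limit. Membership is
preserved under Hausdorff limits, so $l_z\in\W_l$ and $r_z\in\W_r$. A Brownian web
has a.s.\ a single path from each point of $\Q^2$ and is the closure of these
paths \cite[Theorem 2.1]{FINR04}. Hence $\W_l$ and $\W_r$ are the closures of
$\{l_z\}$ and $\{r_z\}$. By Theorem \ref{thm:finite}, any finitely many of the
$l_z$ and $r_z$ are left-right coalescing Brownian motions. So $(\W_l,\W_r)$ is
the left-right pair of sticky Brownian webs with drift $b$.
\end{proof}

\appendix
\section{The co-adapted description of the limit}

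In \cite[Theorem 1.3]{SS19} the limit is described by three conditions. The
marginals are Brownian webs with drifts $\mp b$. Each pair $(l_z,r_{z'})$ is a
left-right sticky pair. Finally, any two paths from deterministic points form a
Markov process in the joint filtration $(\mathcal G_t)$ of the two webs. The first
two conditions are contained in the definition of Section \ref{sec:main}.

For the third, choose a countable dense set $D$ containing the two starting
points. Then $\mathcal G_t$ is generated by the paths $l_z,r_z$, $z\in D$, up to
time $t$. Proposition \ref{prop:limit} applies to every finite family of these
paths. By a monotone class argument, the two given paths therefore satisfy
(a)--(c) in the filtration $(\mathcal G_t)$. Proposition \ref{prop:char}, applied
from time $t$ onwards and conditionally on $\mathcal G_t$, shows that the law of
their future depends only on their positions at time $t$.

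\end{document}
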